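\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\items}{\mathcal{M}}

\title{An optimal maximin share guarantee\\ with subjective divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Under subjective divisibility, agents with additive valuations may disagree about which goods can be divided. A proper fraction of a good has proportional value for an agent who regards the good as divisible, and no value for any other agent. The best ratio of the maximin share (MMS) that can be guaranteed in this model was known to lie between $\frac35$ and $\frac23$. We show that $\frac23$-MMS allocations exist for every number of agents, and that they can be found in polynomial time. Our algorithm first selects goods to be shared by groups of two or three agents, and then runs a lone divider procedure.
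\end{abstract}

\section{Introduction}

We study the subjective divisibility model of Bei, Liu and Lu~\cite{BLL25}. A set $\items$ of $m$ goods, or items, is to be allocated to $n$ agents. Agent $i$ assigns a value $v_i(e) \ge 0$ to each item $e$. She regards the items of a set $D_i \subseteq \items$ as \emph{divisible}, and the other items as \emph{indivisible}. An allocation $A = (A_1, \dots, A_n)$ specifies fractions $A_{je} \ge 0$, where $\sum_j A_{je} \le 1$ for each item $e$. Agent $i$ values the bundle $A_j$ at
\[
v_i(A_j) \;=\; \sum_{e \in D_i} A_{je}\, v_i(e) \;+ \sum_{e \notin D_i:\ A_{je} = 1} v_i(e),
\]
and her maximin share is
\[
MMS_i \;=\; \max_A \min_{1 \le j \le n} v_i(A_j).
\]
An allocation is $\rho$-MMS if $v_i(A_i) \ge \rho \cdot MMS_i$ for every agent $i$.

Bei, Liu and Lu~\cite{BLL25} proved that for every $n \ge 2$, no ratio above $\frac23$ can be guaranteed. They attained $\frac23$ for $n \le 3$, and $\frac12$ for all $n$. Bei, Ding, Li and Wang~\cite{BDLW26} attained $\frac23$ for $n \le 4$ and for instances in which all items have the same value, and $\frac59$ in general. Feige~\cite{Fei26} raised the general ratio to $\frac35$, with an FPTAS that finds $(\frac35 - \epsilon)$-MMS allocations. Both~\cite{BDLW26} and~\cite{Fei26} leave open whether $\frac23$ is always attainable. We show that it is, which determines the optimal ratio for every $n \ge 2$.

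\begin{theorem}
\label{thm:main}
Every instance with subjective divisibility has a $\frac23$-MMS allocation. If the item values are rational, such an allocation can be found in polynomial time, even when the MMS values are not given.
\end{theorem}

Our algorithm keeps the outline of the one in~\cite{Fei26}. That algorithm first disposes of items of high value, as in~\cite{BLL25}. It then lets pairs of agents leave with three items, one of which they share. Next it runs the lone divider method~\cite{Kuh67,PW14} with \emph{pure} partitions, which cut no item (a restriction inspired by~\cite{FG26}). If no remaining agent can serve as divider, a \emph{2-matching} gives each of them two items. The ratio $\frac35$ is due to the steps in which pairs leave. The whole items that a pair takes may be just those that other agents needed to share.

We replace these steps by a single \emph{sharing step}, with three features. First, all shared items are selected before any agent who shares takes a whole item. Postponing the whole items is an idea that also appears in~\cite{BDLW26}. Second, candidates for sharing are considered in order of the number of whole items that could complete their bundles, so that the postponement is safe. Third, an item may be shared by three agents. As a result, if $c$ items are shared, then every agent who later fails as a divider can be assigned $c+2$ items that are valuable to her, with no item assigned twice. The agents who share take at most $3c$ of all these items, and this leaves enough for a 2-matching.

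To prove this, we track a one-parameter family of item weights, similar to those used in lower bounds for bin packing~\cite{MT90}. The analysis uses the MMS only through inequalities on these weights. The inequalities can be tested efficiently, which is why the polynomial time algorithm loses no $\epsilon$.

\section{Our $\frac23$-MMS allocation algorithm}

Agents whose MMS is~0 leave at once with nothing. To keep the thresholds integral, we scale each other valuation so that its MMS is~3. (Section~\ref{sec:time} gives an efficient substitute for this scaling.) A bundle is \emph{acceptable} for an agent if she values it at~2 or more. An item is \emph{big} for her if its value exceeds~1, and \emph{small} otherwise. In particular, any two big items form an acceptable bundle.

An agent is \emph{active} until she leaves with a bundle, and an item is \emph{available} until it is used up. If the first type of step below allocates only part of an item $e$, we treat the remainder as an item, still called $e$. From then on $v_i(e)$ denotes the value of this remainder, which is~0 if $e \notin D_i$. With this convention, valuations are additive over sets of available items.

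The algorithm has four types of steps. It performs them in the order listed, never returns to an earlier type, and ends as soon as no agent is active.

\begin{enumerate}

\item \emph{One-agent} steps. One agent leaves with all or part of one item.

Suppose that some available item $e$ is acceptable for some active agent. Among the active agents for whom $e$ is acceptable, choose one who needs the smallest fraction of $e$ to reach value at least~2. She leaves with that fraction. Repeat for as long as possible.

Let $Y$ be the set of items available when these steps end. Every active agent values every item of $Y$ at less than~2.

\item \emph{Sharing} step. Groups of two or three agents are formed. Each member leaves with a third of her group's item and with one further item.

A \emph{request} is a pair $(i,e)$ with $i$ active and $e \in D_i \cap Y$. A \emph{complement} for the request is an item $f \in Y$ such that
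\[
v_i(f) + \tfrac13 v_i(e) \ge 2 .
\]
Let $r(i,e)$ be the number of complements for $(i,e)$, where $e$ itself is counted if it qualifies. We maintain a set $S \subseteq Y$ of \emph{shared} items, initially empty, and disjoint groups of agents $G_e$ for $e \in S$. The number of items that the groups will consume is
\[
N = |S| + \sum_{e \in S} |G_e| .
\]
Scan the requests in non-increasing order of $r$. On reaching $(i,e)$, end the scan if $r(i,e) < N+3$ for the current value of $N$. Otherwise \emph{record} the request, and if $i$ belongs to no group, do the following.
\begin{enumerate}
\item If $e \notin S$, and a request $(j,e)$ has been recorded for an agent $j \ne i$ who belongs to no group, add $e$ to $S$ and set $G_e = \{i,j\}$.
\item If $e$ was already in $S$ and $|G_e| = 2$, add $i$ to $G_e$.
\end{enumerate}
After the scan, the members of the groups leave one at a time. A member $i$ of $G_e$ takes a third of $e$, together with a complement for $(i,e)$ that is not in $S$ and has not yet been taken. Unused thirds of shared items are discarded.

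\item \emph{Lone divider} steps. One or more agents leave with sets of available items.

Let $k$ be the number of active agents. Each of them tries to fill $k$ bags with acceptable bundles of available items, using the following form of bag filling (see, for example,~\cite{GMT19}). Let $b$ be the number of available items that are big for her. If $b \ge 2k$, she puts two big items in each bag. Otherwise, let
\[
p = \max\{0,\, b-k\}, \qquad q = k - p \ge 1 .
\]
She puts her $2p$ least valuable big items into $p$ bags, two in each. At most $q$ big items remain, and she puts them into distinct bags among the other $q$. She then adds small items one at a time, each to a bag that is not yet acceptable, until all bags are acceptable or no small item is left. She \emph{succeeds} if all bags are acceptable, and \emph{fails} otherwise.

If some agent succeeds, she becomes the divider. A nonempty set of agents leaves, each with a different one of the divider's bags. Each of these bags is acceptable for its recipient, and unacceptable for every agent who stays. The items in the other bags remain available. Repeat until every active agent fails.

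\item \emph{2-matching} step. Every active agent leaves with two available items that are big for her.

\end{enumerate}

The assignment in a lone divider step is an \emph{envy-free matching}~\cite{AS22}. We recall why it exists. Take a maximum matching between agents and bags acceptable for them. Let $U$ consist of the unmatched agents and the agents reachable from them by alternating paths. By maximality, every bag acceptable for an agent of $U$ is matched to an agent of $U$. If $U$ is nonempty then some bag is unmatched, and so the divider, who accepts all bags, is not in $U$. Thus the agents outside $U$ form a nonempty set, and they can leave with their matched bags.

Every agent who leaves in one of the four types of steps gets an acceptable bundle. We need to show that the complements in the sharing step can be found, and that the 2-matching exists.

\subsection{Analysis of the first three types of steps}

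For a parameter $\mu \in [1, \frac32]$, write
\[
\lambda = 3 - \mu, \qquad \gamma = 3 - 2\mu \in [0,1],
\]
and define
\[
w_\mu(x) =
\begin{cases}
x & \text{if } 0 \le x \le \mu,\\
\mu & \text{if } \mu \le x \le \lambda,\\
x - \gamma & \text{if } \lambda \le x \le 3,\\
2\mu & \text{if } x \ge 3.
\end{cases}
\]
This function is continuous and non-decreasing. It satisfies
\begin{equation}
\label{eq:w}
x - \gamma \le w_\mu(x) \le x \quad (0 \le x \le 3), \qquad
w_\mu(x) \le \mu + \max\{x - \lambda, 0\} \quad (x \ge 0).
\end{equation}
The \emph{weight} of item $e$ for agent $i$ is
\[
u_{i,\mu}(e) =
\begin{cases}
v_i(e) & \text{if } e \in D_i,\\
w_\mu(v_i(e)) & \text{if } e \notin D_i,
\end{cases}
\]
and the weight of a set is the sum of the weights of its items. Weights never exceed values.

\begin{lemma}
\label{lem:initial}
If $MMS_i \ge 3$, then before any item is allocated,
\begin{equation}
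\label{eq:initial}
u_{i,\mu}(\items) \ge 2\mu n \qquad \text{for every } \mu \in [1, \tfrac32].
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mu$, and an allocation in which all $n$ bundles have value at least~3 for $i$. Give a fraction of a divisible item weight equal to its value, and a proper fraction of an indivisible item weight~0. The weights of the bundles sum to at most $u_{i,\mu}(\items)$, so it suffices to show that each bundle has weight at least $2\mu$.

This holds if the bundle contains an indivisible item of value at least~3, or two indivisible items of value above $\mu$. In any other bundle, at most one item has weight below its value, and by~\eqref{eq:w} the difference is at most $\gamma$. Such a bundle has weight at least $3 - \gamma = 2\mu$.
\end{proof}

From here on, \eqref{eq:initial} is all that we use about the scaling of the valuations.

We turn to the sharing step. Let $S$ and $N$ have their values at the end of the scan. Let $c_2$ and $c_3$ be the numbers of groups of sizes~2 and~3, and let $s$ be the number of agents in groups. Thus
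\begin{equation}
\label{eq:counts}
|S| = c_2 + c_3, \qquad s = 2c_2 + 3c_3, \qquad N = 3c_2 + 4c_3 .
\end{equation}

\begin{lemma}
\label{lem:sharing}
The sharing step has the following properties.
\begin{enumerate}
\item Every member of a group finds a complement when her turn comes.
\item Every request with $r(i,e) \ge N + 3$ is recorded.
\item If $e \notin S$, then $(i,e)$ is recorded for at most one agent $i$ who belongs to no group.
\item If $e \in S$, and $(i,e)$ is recorded for an agent $i$ who belongs to no group, then $|G_e| = 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recording a request increases the counter $N$ by at most~3. Hence the last recorded request has $r \ge N$ for the final value of $N$, and by the order of the scan, so does every recorded request. If $i \in G_e$ then $(i,e)$ was recorded. When her turn comes, at most $N-1$ items are in $S$ or already taken, so a complement is left for her. This proves property~1.

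If the scan ends early, it does so at a request with $r < N+3$, and all later requests also have $r < N+3$. This proves property~2.

Agents never quit groups. As long as $e \notin S$, at most one agent outside the groups has a recorded request for $e$, because recording a second such request triggers rule~(a). This proves property~3. It also shows that when $G_e$ is formed, every agent with a recorded request for $e$ is either put into $G_e$ or already belongs to a group. So the request $(i,e)$ in property~4 was recorded after $G_e$ was formed. Rule~(b) did not add $i$ to $G_e$, and hence $G_e$ already had three members.
\end{proof}

Let $R \subseteq Y$ consist of the shared items and the complements that were taken, so that $|R| = N$. Let $X$ be the set of available items, and $k$ the number of active agents, when the lone divider steps end. Set
\[
Z = X \cup R .
\]
Values and weights of items in $Z$ are those that they had just before the sharing step.

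\begin{lemma}
\label{lem:remaining}
For every agent $i$ who is active when the lone divider steps end,
\[
u_{i,\mu}(Z) \ge 2\mu (k+s) \qquad \text{for every } \mu \in [1,\tfrac32].
\]
Moreover, $v_i(X) \ge 3k$.
\end{lemma}

\begin{proof}
Fix $\mu$, and consider a one-agent step involving item $e$. If $e \notin D_i$, the available weight drops by at most the weight of $e$, which is at most $2\mu$. If $e \in D_i$, the allocated piece has value at most $2 \le 2\mu$ for $i$, since otherwise $i$ would have needed a smaller piece than the chosen agent. By~\eqref{eq:initial}, it follows that $u_{i,\mu}(Y)$ is at least $2\mu$ times the number of agents who are active after the one-agent steps.

That number is $k + s + \ell$, where $\ell$ is the number of agents who leave in lone divider steps. The set $Y \setminus Z$ is the union of the $\ell$ bags that they take. Each of these bags is unacceptable for $i$, and so has weight less than $2 \le 2\mu$. This proves the first claim.

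With $\mu = \frac32$ we get $v_i(Z) \ge 3(k+s)$. By~\eqref{eq:counts}, $v_i(R) \le 2N \le 3s$. Hence $v_i(X) \ge 3k$.
\end{proof}

\subsection{Establishing that the 2-matching exists}

The next lemma is the main part of the analysis. It shows that an agent can fail as a divider only if many of her requests were recorded.

\begin{lemma}
\label{lem:fail}
Let $i$ be an agent who is active when the lone divider steps end. Then:
\begin{enumerate}
\item At least five items of $X$ are big for $i$.
\item There is a set $E_i \subseteq Z \cap D_i$ of at least $c_2 + 2c_3 + 2$ items, such that each $e \in E_i$ is big for $i$ and the request $(i,e)$ is recorded.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v$ for $v_i$. Agent $i$ fails to fill $k$ bags from $X$, so $b < 2k$. Let $p$ and $q$ be as in her attempt. Let $P$ be the set of the $2p$ big items that she paired, let $Q$ be the set of the other big items of $X$, and let $\sigma$ be the total value of the small items of $X$.

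As she fails, all small items were added to the $q$ bags that hold no pair. Each of these bags has value less than~3, because it started below~2 and received small items only while it was below~2. At least one of them has value less than~2. Therefore
\begin{equation}
\label{eq:failure}
v(Q) + \sigma < 3q - 1 .
\end{equation}
By Lemma~\ref{lem:remaining}, $v(X) \ge 3k = 3p + 3q$, and so $v(P) > 3p + 1$. Since $v(P) \le 4p$, we get $p \ge 2$. Consequently $p = b - k$, $|Q| = q$, and $b = 2p + q \ge 5$. This proves the first claim. Note also that $b + q = 2k$.

\medskip
\emph{Choosing the parameter.} Let $x$ be the largest value of an item of $P$. As $v(P) > 3p$, we have $\frac32 < x < 2$. Items of $Q$ have value at least $x$, and items of $X \setminus Q$ have value at most $x$. Let $y$ be the $(N+3)$rd largest value among the items of $Z$, which is defined because $|Z| \ge N+5$. Set
\[
\lambda = \max\{\tfrac32,\ \min\{x,y\}\}, \qquad \mu = 3 - \lambda, \qquad \gamma = 3 - 2\mu .
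\]
Then $\frac32 \le \lambda \le x < 2$, and so $1 < \mu \le \frac32$. For $e \in Z$, define
\[
w(e) = w_\mu(v(e)), \qquad h(e) = \max\{v(e) - \lambda,\ 0\},
\]
and extend both functions additively to sets. Unlike the weight $u_{i,\mu}$, the function $w$ applies $w_\mu$ to divisible items as well. We shall bound $w(Z)$ from above, and compare it with the lower bound on $u_{i,\mu}(Z)$.

\medskip
\emph{An upper bound on $w(Z)$.} At most $N+2$ items of $Z \setminus Q$ have $h(e) > 0$. Indeed, if $\lambda = x$, then all such items are in $R$. Otherwise $\lambda \ge y$, and at most $N+2$ items of $Z$ have value above $y$. Every item of $Z$ has $h(e) \le 2 - \lambda = \mu - 1$, and hence
\[
h(Z \setminus Q) \le (N+2)(\mu - 1).
\]
Every item of $Q$ has value at least $\lambda$, so~\eqref{eq:failure} gives
\[
\sigma + h(Q) = \sigma + v(Q) - q\lambda < q\mu - 1 .
\]
The small items of $X$ contribute $\sigma$ to $w(Z)$. By~\eqref{eq:w}, each of the other $b + N$ items of $Z$ contributes at most $\mu + h(e)$. Using $b + q = 2k$, we obtain
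\begin{align}
w(Z) &\le \sigma + \mu(b+N) + h(Q) + h(Z \setminus Q) \notag\\
&< 2\mu k - 1 + \mu N + (N+2)(\mu - 1) \notag\\
&= 2\mu k + (2\mu - 1)N - \gamma . \label{eq:upper}
\end{align}

\emph{Counting divisible items.} Let
\[
E_i = \{ e \in Z \cap D_i \mid v(e) > \mu \}.
\]
All items of $E_i$ are big. On $Z \setminus E_i$ the functions $u_{i,\mu}$ and $w$ agree, and on each item of $E_i$ they differ by at most $\gamma$. Lemma~\ref{lem:remaining}, together with~\eqref{eq:upper} and~\eqref{eq:counts}, gives
\begin{align*}
\gamma\, |E_i| \;\ge\; u_{i,\mu}(Z) - w(Z)
&> 2\mu s - (2\mu - 1)N + \gamma \\
&= \gamma c_2 + (\gamma + 1) c_3 + \gamma \\
&\ge \gamma\,(c_2 + 2c_3 + 1),
\end{align*}
where the last inequality uses $\gamma \le 1$. The strict inequality rules out $\gamma = 0$. Dividing by $\gamma$ shows that $|E_i| \ge c_2 + 2c_3 + 2$.

Finally, $\gamma > 0$ means that $\lambda > \frac32$, and so $\lambda = \min\{x,y\} \le y$. Thus at least $N+3$ items $f \in Z \subseteq Y$ have $v(f) \ge \lambda$. For every such $f$ and every $e \in E_i$,
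\[
v(f) + \tfrac13 v(e) \;\ge\; \lambda + \tfrac13 \mu \;=\; 3 - \tfrac23 \mu \;\ge\; 2 .
\]
Hence $r(i,e) \ge N+3$, and $(i,e)$ is recorded by property~2 of Lemma~\ref{lem:sharing}.
\end{proof}

\begin{corollary}
\label{cor:matching}
When the lone divider steps end, the active agents can be given disjoint pairs of items of $X$, so that each agent gets two items that are big for her.
\end{corollary}

\begin{proof}
By Hall's theorem, applied to two copies of each agent, it suffices to show that for every nonempty set $T$ of active agents, at least $2|T|$ items of $X$ are big for some member of $T$. If $|T| \le 2$, this follows from the first claim of Lemma~\ref{lem:fail}.

Suppose that $|T| \ge 3$, and let $c = c_2 + c_3$. Active agents belong to no group. By property~4 of Lemma~\ref{lem:sharing}, each set $E_i$ contains at most $c_3$ shared items, so
\[
|E_i \setminus S| \ge c + 2 .
\]
By property~3, the sets $E_i \setminus S$ for $i \in T$ are pairwise disjoint. Their items lie in $X$, except for those taken as complements, and only $s \le 3c$ complements were taken in total. So the number of items of $X$ that are big for some member of $T$ is at least
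\[
|T|(c+2) - 3c \;\ge\; 2|T| . \qedhere
\]
\end{proof}

We have shown that if~\eqref{eq:initial} holds for all agents who take part in the algorithm, then each of them leaves with an acceptable bundle. Together with Lemma~\ref{lem:initial}, this proves the existence statement of Theorem~\ref{thm:main}.

\subsection{Running time}
\label{sec:time}

Once the valuations are scaled, the algorithm runs in polynomial time. There are at most $n$ one-agent and lone divider steps, and at most $nm$ requests. The computations involved are sorting, counting, and bipartite matching. A one-agent step allocates either all that is left of an item $e$, or a fraction $2/v_i(e)$ of the original item, where $v_i(e)$ is its scaled value at the start. So all numbers have polynomial length.

It remains to scale the valuations without computing MMS values, which is NP-hard. Say that a number $z > 0$ is \emph{feasible} for agent $i$ if~\eqref{eq:initial} holds after $v_i$ is multiplied by $3/z$.

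\begin{lemma}
\label{lem:search}
Given a rational valuation $v_i$, one can find in polynomial time a rational number $z_i \ge MMS_i$ that is either~0 or feasible for $i$.
\end{lemma}

\begin{proof}
Feasibility can be tested in polynomial time. Indeed, $u_{i,\mu}(\items) - 2\mu n$ is a continuous piecewise linear function of $\mu$, whose breakpoints are among the numbers $v_i(e)$ and $3 - v_i(e)$ (for the scaled values). It suffices to check its sign at $\mu = 1$, at $\mu = \frac32$, and at the breakpoints between them. By Lemma~\ref{lem:initial}, every $z$ with $0 < z \le MMS_i$ is feasible.

By clearing denominators, we may assume that $v_i$ is integral. Then $MMS_i$ is a multiple of $1/n!$. To see this, fix the placement of the indivisible items in an optimal partition. The best use of the divisible items is to raise some number $j \le n$ of the least valuable bundles to a common value, and this value is an integer divided by $j$.

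Run a binary search over multiples of $1/n!$, starting with $z^- = 0$ and $z^+ = v_i(\items) + 1$. A tested point replaces $z^-$ if it is feasible, and replaces $z^+$ otherwise. Throughout the search, $z^-$ is~0 or feasible, and $z^+ > MMS_i$. After polynomially many tests we have $z^+ = z^- + 1/n!$, and then $z^- \ge MMS_i$. Return $z_i = z^-$.
\end{proof}

Agents with $z_i = 0$ have $MMS_i = 0$, and leave with nothing. For every other agent, multiply $v_i$ by $3/z_i$, and run the algorithm. Condition~\eqref{eq:initial} holds, so in her original units agent $i$ receives value at least $\frac23 z_i \ge \frac23 MMS_i$. This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}

Our proof gives somewhat more than Theorem~\ref{thm:main} states. Every agent $i$ can be given $\frac23 z_i$ simultaneously, for any choice of feasible numbers $z_i$. Thus the guarantee holds with respect to a polynomial time computable upper bound on the MMS. By the negative examples of~\cite{BLL25}, the factor $\frac23$ cannot be improved even with respect to the MMS itself.

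The existence statement extends to heterogeneous divisible goods, which are also considered in~\cite{BLL25}. Here each item is an interval, on which every agent who regards it as divisible has a non-atomic measure. Our algorithm cuts items in only two places. In a one-agent step, allocate the shortest prefix of the remaining interval that some active agent finds acceptable. In the sharing step, divide $e$ among the members of $G_e$ by a proportional cake cutting protocol, which gives each of them at least a third of her value for $e$. The analysis is otherwise unchanged.

The third member of a group is what lets us handle shared items that are divisible for an agent who later fails as a divider. Such an item counts towards $|E_i|$, but is of no use in the 2-matching. Lemma~\ref{lem:sharing} ensures that its group has three members, and such a group adds two to the bound of Lemma~\ref{lem:fail}, whereas a group of two adds only one. Allowing at most three members ensures both that a third of the shared item is there for each member, and that at most $3c$ complements are taken. The latter is exactly what Hall's condition requires for sets of three agents.

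We did not attempt to control envy. It would be interesting to know whether $\frac23$-MMS can be achieved together with one of the relaxations of envy-freeness studied in~\cite{BLL25}, such as EF1M.

\end{document}
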